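# Many-body spin rotation in nearly linear time for spin-1/2 XXZ models on any graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated states of quantum magnets can be prepared by slowly removing a transverse field from a polarized state. This many-body spin rotation has been used to approach the xy-ferromagnet in chains of ultracold atoms. Recent Lee–Yang theorems bound the gap from below by the field, but that bound vanishes at the end of the ramp. Here we prove a bound that does not vanish. For $N$ spins with arbitrary ferromagnetic easy-plane XXZ couplings, and for most detunings in any fixed window, the gap is at least of order $1/(N\ln^2N)$ at every field, including zero. We also prove that an explicit ramp prepares the zero-field ground state with high fidelity in time $O(N\ln^5N)$. Both scalings are optimal up to logarithms. Exactly on resonance, we obtain nearly linear times for XY chains and for periodic lattices with negative anisotropy. The proofs rest on a new inequality between the gap and the longitudinal susceptibility.

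## 1. Introduction

Adiabatic passage turns a low-entropy product state into a correlated many-body state with little local control [1, 2]. Dimitrova *et al.* [3] realized such a protocol in XXZ chains of $^7$Li atoms. They swept the detuning of a microwave field to zero and then ramped off its power, aiming at the xy-ferromagnet. A reversed sweep recovered up to half of the magnetization. They identified technical noise and the final gap, of order $1/N$, as the limitations. In their simulations the correlation length grew only logarithmically with the sweep time. This leaves open whether the protocol scales to large, irregular or diluted systems.

Ramp times linear in $N$ have been proposed for clean lattices on the basis of approximate theory and numerics [4, 5]. Polynomial-time preparation of XXZ chain ground states has been argued from the thermodynamic Bethe ansatz [6]. The strongest rigorous results use the Lee–Yang property of these models [7, 8]. Rayudu and Takahashi [9] proved a gap proportional to the transverse field $\Omega$. Bravyi, Gosset, Liu and Wong [10] obtained the sharp form $g\ge\Omega$, which Wei [11] extended to complex generators. These theorems give low-energy states in polynomial time, but do not bound the gap at $\Omega=0$. Even if the final gap $g_0\sim1/N$ is known, combining them with Weyl's inequality gives only $g\ge\max(\Omega,g_0-N\Omega)$, whose minimum is of order $1/N^2$. General adiabatic theorems [12, 13] then cost further powers of $N$.

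Here we show that the rotation can be completed in time $N\,\mathrm{polylog}\,N$ on any interaction graph, for most detunings. We first prove that the gap can change quickly with $\ln\Omega$ only where the longitudinal susceptibility is large. The susceptibility cannot be large at many detunings, because its integral is a magnetization. We then prove an adiabatic estimate whose run time is nearly linear in the inverse of the resulting gap bound. The work is analytical and concerns noiseless evolution.

## 2. Setup and spin Hamiltonian

We set $\hbar=1$ and consider $N\ge2$ spins with

$$
H(\Omega,\delta)=-\sum_{i<j}J_{ij}\left(S_i^xS_j^x+S_i^yS_j^y+\Delta_{ij}S_i^zS_j^z\right)-\sum_i\delta_iS_i^z-\delta S^z-\Omega S^x. \tag{1}
$$

Here $S^\alpha=\sum_iS_i^\alpha$, $J_{ij}\ge0$, $|\Delta_{ij}|\le1$, and the local detunings $\delta_i$ are real. Holes, traps, disorder and long-range couplings are all allowed. The experiment [3] follows the highest state of $-H$ on open chains, with $\Delta=J_z/J_{xy}=-0.97$ or $-0.15$.

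We write $E(\Omega,\delta)$, $\psi(\Omega,\delta)$ and $g(\Omega,\delta)$ for the ground energy, the normalized ground state and the gap. We set $g=0$ if the ground state is degenerate. For $\Omega>0$ it is unique and positive in the $z$ basis, by the Perron–Frobenius theorem. The longitudinal susceptibility is $\chi=\partial_\delta\langle S^z\rangle$.

At $\Omega=0$ the total $S^z$ is conserved, and we let $M(\delta)$ be its value in a ground state. Throughout, $\ell=\ln(8N)$, the state $|+\rangle$ is the product state along $x$, and $c,C$ are positive absolute constants.

## 3. Preparation protocol

The detuning sweep of [3] takes place at a fixed Rabi frequency $\Omega_0$, so its gap is at least $\Omega_0$ for every $N$ [10]. The bottleneck is the second stage, in which the drive is removed. We hold $\delta$ fixed, start from $\psi(\Omega_0,\delta)$, and apply

$$
\Omega(t)=\frac{\Omega_0}{1+e^{t/\tau}},\qquad -T/2\le t\le T/2. \tag{2}
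$$

The *error* of the ramp is the angle $\arccos|\langle\psi(0,\delta)|\psi_{\rm final}\rangle|$. An error $\varepsilon$ gives a many-body fidelity of at least $1-\varepsilon^2$.

If $\Omega_0\ge C\|H(0,\delta)\|/\varepsilon$, the initial state is within angle $\varepsilon$ of $|+\rangle$. Since $\Omega_0$ enters our bounds only logarithmically, they also cover preparation from a product state.

Each result below involves a time scale $X$ and the logarithm

$$
\Lambda=\ln\left[8N(1+\Omega_0X)/\varepsilon\right],\qquad 0<\varepsilon<1.
$$

For a window of detunings $|\delta-\delta_0|\le W/2$, put $\mu=M(\delta_0+W)-M(\delta_0-W)$. Let $D$ be any number with $D\ge\mu+\sqrt N$. The choice $D=2N$ is always allowed.

**Theorem 1.** *Let $0<p<1$ and $X=D/(pW)$. For every Hamiltonian (1) the following hold.*

*(a) For all but a fraction $p$ of the detunings in the window,*

$$
g(\Omega,\delta)\ge\gamma:=\frac1{4X\ell^2}\qquad\text{for all }\Omega\ge0. \tag{3}
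$$

*(b) There is a ramp (2), depending only on $N,X,\Omega_0,\varepsilon$, with $T\le CX\Lambda^5$, whose error is at most $\varepsilon$ for all but a fraction $2p$ of the detunings in the window.*

With $D=2N$, the gap is at least $pW/(8N\ell^2)$ and $T\le CN\Lambda^5/(pW)$. Neither bound depends on the couplings. Some detunings must be excluded, since the zero-field gap vanishes wherever $M$ jumps.

For the chains of [3], the window can shrink towards resonance without changing this scaling.

**Corollary.** *Consider the uniform open chain with coupling $J$, any $|\Delta|<1$ and $\delta_i=0$. Take $\delta_0=0$ and $W=J/\sqrt N$. Then Theorem 1 holds with $X=C_\Delta N/(pJ)$. The target has a definite magnetization with $|M|\le C_\Delta\sqrt N$.*

*Proof.* The infinite chain has a finite zero-field susceptibility [14]. Its ground energy per site therefore obeys $e_\infty(0)-e_\infty(\delta)\le A_\Delta\delta^2/J$. Cutting bonds gives $|E(0,\delta)-Ne_\infty(\delta)|\le J$. The function $E(0,\cdot)$ is even and concave, with slope $-M$, so

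$$
W|M(\pm W)|\le E(0,0)-E(0,2W)\le(4A_\Delta+2)J.
$$

We may thus take $D=(8A_\Delta+5)\sqrt N$. ∎

In two cases no detuning needs to be sampled, and the target is the xy-ferromagnet with exactly $S^z=0$.

**Theorem 2.** *Let $\delta=\delta_i=0$.*

*(a) If all $\Delta_{ij}=0$, then on any graph $g$ is nondecreasing in $\Omega$. If $g_0=g(0,0)>0$, a ramp with $T\le CX\Lambda^2$ and $X=1/g_0$ has error at most $\varepsilon$.*

*(b) Consider a periodic $d$-dimensional cubic lattice of even side at least 4, with nearest-neighbour coupling $J$ and $-1<\Delta<0$. Put $X=N/(4d|\Delta|J)$. Then (3) holds, and a ramp with $T\le CX\Lambda^5$ has error at most $\varepsilon$.*

An open XY chain of even length has $g_0=J\sin[\pi/(2N+2)]$, so part (a) gives $T=O(N\ln^2N)$. Part (b) includes rings with both anisotropies used in [3].

## 4. Probing the gap with the magnetization

Let $h(u)>0$ be a piecewise continuous field in imaginary time, constant outside a bounded interval. Define

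$$
V(u',u)=\mathcal T\exp\Big[-\int_u^{u'}H(h(v),\delta)\,dv\Big].
$$

We denote by $\langle\cdots\rangle_h$ the normalized insertion of operators in $\langle+|V(L,-L)|+\rangle$, in the limit $L\to\infty$. Semicolons denote connected correlations.

In the $z$ basis this is an average over spin histories with positive weights. We call an action of the drive, through $S_i^+$ or $S_i^-$, a *flip*. The density of flips at time $u$ is represented by the insertion $h(u)S^x(u)$. Our probe is

$$
F_h(u,u')=\langle S^z(u);S^z(u')\rangle_h,
$$

also written $F_h(I)$ for $I=[u,u']$. For a constant field,

$$
F_\Omega(0,u)=\sum_{m>0}|\langle m|S^z|\psi\rangle|^2e^{-(E_m-E)|u|}\le\frac{N^2}4e^{-g|u|},\qquad \chi=\int_{\mathbb R}F_\Omega(0,u)\,du. \tag{4}
$$

Appendix A shows that the flips are negatively dependent in a strong sense, with the following consequences.

**Lemma 3.** *Let $u<u'$.*

*(a) $F_h(I)$ is nonnegative and does not increase when $I$ is enlarged. Moreover, $F_h(u,u')\le\frac{N^2}4\exp(-\int_u^{u'}h)$.*

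*(b) If $h'=h$ on $I$ and $|\ln(h'/h)|\le\rho$ everywhere, then $F_{h'}(I)\le4e^{2\rho}F_h(I)$.*

*(c) Replace $h$ by $he^{\sigma\vartheta}$, where $|\vartheta|\le1$ and $\vartheta$ is supported in $[u_1,u_2]\subset[u,u']$. Then*

$$
|\partial_\sigma F(u,u')|^2\le4F(u,u')\,[F(u,u_1)-F(u,u_2)]\,[F(u_2,u')-F(u_1,u')].
$$

*(d) Let $f$ depend on the flips before $u$, and $f'$ on those after $u'$. Suppose each is either a sum over flips with weights in $[-1,1]$, or the indicator of an event specified by finitely many flip counts. Then $|\mathrm{Cov}(f,f')|\le F_h(u,u')$.*

These properties give our basic spectral inequality. Let $P$ project onto the first excited level, and put $w=\|PS^z\psi\|^2$.

**Theorem 4.** *For every $\delta$ and every $\Omega>0$ we have $w>0$. Except at isolated values of $\Omega$,*

$$
|\Omega\,\partial_\Omega g|\le2g\sqrt w,\qquad\text{and hence}\qquad\left|\frac{\partial g^{-1/2}}{\partial\ln\Omega}\right|\le\sqrt{\chi/2}. \tag{5}
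$$

A single resonant spin attains equality in both inequalities.

*Proof.* Products of the operators $S_i^\pm$ span all matrices. Some such product therefore satisfies $PO_k\cdots O_1\psi\ne0$.

Take $k$ consecutive intervals of length $s$ ending at time 0. Let $f$ indicate that the $m$th interval contains exactly one flip, of type $O_m$, for every $m$. Let $f'$ indicate the time-reversed event, starting at time $u$. Then

$$
\mathrm{Cov}(f,f')=\langle\phi|e^{-u(H-E)}|\phi\rangle-|\langle\psi|\phi\rangle|^2\ge\|P\phi\|^2e^{-gu},
$$

where $\phi=(\Omega s/2)^k\,[O_k\cdots O_1\psi+O(s)]$. For small $s$ we have $P\phi\neq0$. Lemma 3(d) and (4), with $u\to\infty$, give $w>0$. Lemma 3(a) then also recovers the bound $g\ge\Omega$ of [10].

The eigenvalues form analytic branches in $\Omega$, and distinct branches cross only at isolated points. Away from crossings, first-order perturbation theory gives $P(S^x-\langle S^x\rangle)P=-(\partial_\Omega g)P$.

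Apply Lemma 3(c) to the interval $[-u,u+s]$, with $\vartheta=1$ on $[0,s]$. As $u\to\infty$,

$$
\partial_\sigma F=\Omega\int_0^s\langle S^z(-u);S^x(v);S^z(u+s)\rangle\,dv=-[sw\,\Omega\,\partial_\Omega g+o(1)]\,e^{-g(2u+s)}.
$$

On the right side of Lemma 3(c), $F\sim we^{-g(2u+s)}$, and each bracket is asymptotic to $we^{-gu}(1-e^{-gs})$. Dividing by $w>0$ gives

$$
s\,|\Omega\,\partial_\Omega g|\le2\sqrt w\,(1-e^{-gs})\le 2sg\sqrt w.
$$

The second inequality in (5) follows from $\chi\ge2w/g$. ∎

The susceptibility is controlled on average over the detuning. We state this for time-dependent fields, which are needed in the next section. The proof is in Appendix B.

**Lemma 5.** *Suppose $h=\Omega$ outside $[-2\beta,2\beta]$ and $|\ln(h/\Omega)|\le1$. Then*

$$
\int_{\rm window}d\delta\ \frac1{4\beta}\int_{-2\beta}^{2\beta}du\int_{\mathbb R}du'\,F_h(u,u')\le\mu+\frac{8N\Omega}W.
$$

*In particular, $\int_{\rm window}\chi\,d\delta\le\mu+8N\Omega/W$.*

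*Proof of Theorem 1(a).* Suppose $g<\gamma$ at some field. That field is smaller than $\gamma$, because $g\ge\Omega$. The gap is $N$-Lipschitz in $\Omega$, so $g<2\gamma$ somewhere in $[\gamma/N,8\gamma]$. At the upper end of this interval $g\ge8\gamma$. Thus $g^{-1/2}$ varies by more than $(8\gamma)^{-1/2}$ on the interval.

The interval has length $\ell$ in the variable $\ln\Omega$. By (5) and the Cauchy–Schwarz inequality,

$$
\int_{\gamma/N}^{8\gamma}\chi\,\frac{d\Omega}\Omega>\frac1{4\gamma\ell}. \tag{6}
$$

By Lemma 5, the fraction of detunings satisfying (6) is at most

$$
\frac{4\gamma\ell}W\left(\mu\ell+\frac{64N\gamma}W\right)=\frac{p\mu}D+\frac{16p^2N}{\ell^3D^2}\le p.
$$

The last step uses $\ell^3>16$ and $D\ge\mu+\sqrt N$. ∎

## 5. Improving the ramp time

To avoid losing further powers of $N$, we compare the evolving state with a trial state built by continuing the ramp into imaginary time. Analyticity is a familiar source of exponentially small adiabatic errors [13]. Here it reduces the error to a single value of $F$.

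Let $\theta(u)$ be the odd function equal to $u$ on $[0,\beta]$, to $2\beta-u$ on $[\beta,2\beta]$, and to zero beyond. Define

$$
h_{t,\lambda}(u)=\Omega\big(t+\lambda\theta(u)\big).
$$

For an integer $n\ge1$, choose $\tau=16\beta$ and $T=2n\tau$. Divide the region $|t|\le T/2$, $|\lambda|\le1$ into $16n$ rectangles of duration $2\beta$. Throughout this region, $|\ln(h_{t,\lambda}/\Omega(t))|\le1$.

**Lemma 6.** *Suppose $g\ge1/\beta$ for all $\Omega\in[0,\Omega_0]$. Suppose also that $F_{h_{t,\lambda}}(-\beta,\beta)\le e^{-n}$ on at least three quarters of every rectangle. Then the error is at most $CN(1+\beta\Omega_0)e^{-cn}$.*

The proof is in Appendix C. The gap bound controls $F$ only for constant fields. We transfer that control to varying fields by a multiscale argument, in the spirit of localization theory [15].

Let $n$ be a power of two, and divide $[-\beta,\beta]$ into $2n-1$ intervals of length $R$. Call the $n$ odd-numbered ones *test intervals*.

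**Lemma 7.** *Suppose $|\ln(h/\Omega)|\le1$ and $q:=eNe^{-g(\Omega,\delta)R/2}\le2^{-n-2}$. If $F_h(I)\le c_0:=1/(64e^4)$ for every test interval $I$, then $F_h(-\beta,\beta)\le e^{-n}$.*

*Proof.* Call $h'$ admissible for $I$ if $h'=h$ on $I$ and $|\ln(h'/\Omega)|\le1$ everywhere. Let $Q(I)$ be the supremum of $\sqrt{F_{h'}(I)}$ over admissible fields. For test intervals, Lemma 3(b) with $\rho=2$ gives $Q\le1/4$.

Let $I$ consist of consecutive intervals $I_1,I_0,I_2$, with $|I_0|=R$, and let $h'$ be admissible for $I$. Define $h_\sigma=\Omega^{1-\sigma}h^\sigma$ on $I_0$ and $h_\sigma=h'$ elsewhere, for $0\le\sigma\le1$. Every $h_\sigma$ is admissible for $I_1$ and for $I_2$. Lemma 3(c) therefore gives

$$
|\partial_\sigma F_{h_\sigma}(I)|\le2\sqrt{F_{h_\sigma}(I)}\;Q(I_1)Q(I_2).
$$

At $\sigma=0$, Lemma 3(a,b) and (4) give

$$
F_{h_0}(I)\le F_{h_0}(I_0)\le4e^2F_\Omega(0,R)\le q^2.
$$

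Integrating in $\sigma$, we obtain

$$
Q(I)\le q+Q(I_1)Q(I_2).
$$

Join neighbouring test intervals in pairs, then join the results in pairs, and so on. By induction, after $j$ steps $Q\le\max(2q,2^{-2^j-1})$. At $j=\log_2n$ this gives $F_h(-\beta,\beta)\le4^{-n}$. ∎

*Proof of Theorem 1(b).* Let $K$ be a large absolute constant, and let $n$ be the power of two in $[K\Lambda,2K\Lambda)$. Set

$$
R=n^3X,\qquad 2\beta=(2n-1)R. \tag{7}
$$

Then $T\le32n^5X$ and $\gamma R\ge K^2n/4$. For detunings satisfying (3), the gap hypotheses of Lemmas 6 and 7 hold once $K$ is large.

Fix $(t,\lambda)$ and write $h=h_{t,\lambda}$. If $\Omega(t)>\gamma$, Lemma 3(a) already gives $F_h(-\beta,\beta)\le N^2e^{-2\beta\gamma/e}\le e^{-n}$.

If $\Omega(t)\le\gamma$, the right side of Lemma 5 is at most $D$. Positivity and monotonicity of $F$ give

$$
\sum_{I\ \rm test}F_h(I)\le\frac1{R^2}\int_{-2\beta}^{2\beta}\int_{-2\beta}^{2\beta}F_h(u,u')\,du\,du'. \tag{8}
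$$

The average of (8) over the window is at most $4\beta D/(WR^2)\le4p/n^2$. So the test condition of Lemma 7 fails for at most a fraction $4p/(c_0n^2)$ of detunings.

Discard every detuning for which such failures cover more than a quarter of some rectangle. By Markov's inequality and a union bound over the $16n$ rectangles, this removes a fraction at most $256p/(c_0n)\le p$.

Lemma 6 applies to all remaining detunings that satisfy (3). Since $\beta\le n^4X$, the error is at most $Cn^4e^{\Lambda-cn}\varepsilon$, which is at most $\varepsilon$ for large $K$. ∎

Theorem 2 is proved in Appendix D, where correlation inequalities replace the average over detunings.

## 6. Limits on the gap and the ramp time

Theorem 1(a) is sharp in $N$ up to the factor $\ell^2$. For uncoupled spins whose resonances are evenly spaced across the window, $g(0,\delta)\le W/N$ at every detuning in it.

The ramp time is also optimal up to logarithms. Take the open XY chain at $\delta=0$, with $N$ divisible by 8. Its ground state fills half of the sine modes of the Jordan–Wigner fermions $c_i$. For odd $i$ and even $j>i$, summing over these modes gives

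$$
\langle c_i^\dagger c_j\rangle=-\frac{\sin\frac{\pi i}2\cos\frac{\pi j}2}{2N+2}\left[\frac1{\sin\frac{\pi(j-i)}{2N+2}}+\frac1{\sin\frac{\pi(j+i)}{2N+2}}\right].
$$

The bracket is at least 2. Define the normalized modes

$$
f_1=\sqrt{8/N}\sum_{i\le N/4}\sin\tfrac{\pi i}2\,c_i,\qquad f_2=\sqrt{8/N}\sum_{j>3N/4}\cos\tfrac{\pi j}2\,c_j.
$$

Then $|\langle f_1^\dagger f_2\rangle|\ge N/(8N+8)\ge1/9$. By Wick's theorem, the projectors $f_1^\dagger f_1$ and $f_2^\dagger f_2$ have a covariance of magnitude at least $1/81$. They act on regions a distance $N/2$ apart, and an error $\varepsilon$ changes their covariance by at most $3\varepsilon$.

Correlations created from a product state are exponentially small outside a light cone [16]. For $\varepsilon\le10^{-3}$ and large $N$, every protocol with nearest-neighbour couplings of order $J$ and arbitrary single-site fields therefore needs $T\ge cN/J$.

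## 7. Conclusions

The many-body spin rotation is scalable for every Hamiltonian of the form (1). At most detunings, the gap stays above order $1/(N\ln^2N)$ along the whole ramp. A uniform drive then reaches the zero-field ground state in nearly linear time, without integrability, translation invariance or local addressing.

Three limitations remain. First, the constants in the time bounds are not optimized, so they give no useful prediction for the 16-site chains of [3]. Second, noise is not included.

Third, for open chains with $\Delta\ne0$, the nearly linear time is proved for targets with $|S^z|=O(\sqrt N)$. To force $S^z=0$, one can choose $W$ so that $M=0$ on $[-W,W]$. Theorem 1 then applies with $X=\sqrt N/(pW)$, which is of order $N^{3/2}$ when $W\sim J/N$. We have not removed this extra factor $\sqrt N$.

## References

[1] A. S. Sørensen *et al.*, Phys. Rev. A **81**, 061603 (2010).

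[2] A. Venegas-Gomez *et al.*, arXiv:2003.10905.

[3] I. Dimitrova *et al.*, *Many-body spin rotation by adiabatic passage in spin-1/2 XXZ chains of ultracold atoms*, arXiv:2301.00218.

[4] T. Comparin, F. Mezzacapo, M. Robert-de-Saint-Vincent and T. Roscilde, Phys. Rev. Lett. **129**, 113201 (2022).

[5] F. Caleca, S. Bocini, F. Mezzacapo and T. Roscilde, arXiv:2511.12746.

[6] M. Lutz, L. Piroli, G. Styliaris and J. I. Cirac, arXiv:2503.21741.

[7] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[8] B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605.

[9] C. Rayudu and J. Takahashi, arXiv:2607.10765.

[10] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[11] D. Wei, arXiv:2609.26802.

[12] S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[13] D. A. Lidar, A. T. Rezakhani and A. Hamma, arXiv:0808.2697.

[14] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 and **151**, 258 (1966).

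[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[16] S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

[17] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[18] P. Brändén, Adv. Math. **216**, 302 (2007).

[19] J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[20] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[21] C. Benassi, B. Lees and D. Ueltschi, arXiv:1510.03215.

[22] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

## Appendix A. Statistics of the spin flips

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Setting a variable to a real value gives a stable polynomial or zero. We use three known facts about polynomials of degree at most one in each variable.

1. If a linear map sends $\prod_i(z_i+w_i)$ to a polynomial stable in $(z,w)$, it sends stable polynomials to stable polynomials or zero [17].
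2. A stable $f$ with real coefficients satisfies $\partial_af\,\partial_bf\ge f\,\partial_a\partial_bf$ at every real point [18].
3. Binary random variables with a stable generating polynomial are called *strongly Rayleigh*. Increasing functions of disjoint sets of such variables have nonpositive covariance [19].

**Stability of the evolution.** Identify a state with a polynomial by assigning a factor $z_i$ to each up spin. Discretize imaginary time with step $s$. The exchange gates preserve stability, a form of the Lee–Yang property [7, 11] that we verify directly.

Put $y=sJ_{ij}/2$. Up to a positive factor, the gate sends $(z_1+w_1)(z_2+w_2)$ to the quadratic form

$$
e^{\Delta_{ij}y}(z_1z_2+w_1w_2)+\cosh y\,(z_1w_2+z_2w_1)+\sinh y\,(z_1w_1+z_2w_2).
$$

Its eigenvalues are proportional to $e^{\Delta_{ij}y}\pm e^y$ and $-e^{\Delta_{ij}y}\pm e^{-y}$. Exactly one is positive when $|\Delta_{ij}|\le1$. At a zero with all imaginary parts positive, the real and imaginary parts would span a plane on which the form is positive definite. So the form is stable, and fact 1 applies to the gate, which is invertible.

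The $z$ fields rescale variables by positive factors. The operator $1+xS_i^-$ shifts $z_i$ by $x$, so it preserves stability when $\mathrm{Im}\,x\ge0$. The operator $1+xS_i^+$ shifts $1/z_i$ by $x$, up to a nonvanishing prefactor, so it preserves stability when $\mathrm{Im}\,x\le0$.

**The flip process.** Represent the drive in each step by $\prod_i(1+\frac{sh}2S_i^+)(1+\frac{sh}2S_i^-)$. Write

$$
|+\rangle\propto\prod_i(1+S_i^+)|{\downarrow\cdots\downarrow}\rangle,\qquad \langle+|\propto\langle{\downarrow\cdots\downarrow}|\prod_i(1+S_i^-).
$$

Call each factor $1+xS_i^\pm$ a *slot*, and give it its own weight $x$. The last layer evaluates the state polynomial at the weights of that layer. The total amplitude is therefore nonzero whenever all lowering weights lie in the upper half-plane and all raising weights lie in the lower half-plane.

For a lowering slot $a$, set $\eta_a=1$ if its flip occurs. For a raising slot, set $\eta_a=1$ if its flip does not occur. Otherwise set $\eta_a=0$. Up to a monomial, the generating polynomial $\mathbb E\prod_a\zeta_a^{\eta_a}$ is obtained by multiplying lowering weights by $\zeta_a$ and dividing raising weights by $\zeta_a$. It is stable, so **the $\eta_a$ are strongly Rayleigh**.

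Let $\mathcal A$ be the slots before $u$ and $\mathcal C$ the slots after $u'$. Only flips change $S^z$, so

$$
S^z(u)=\text{const}-\sum_{a\in\mathcal A}\eta_a,\qquad S^z(u')=\text{const}+\sum_{c\in\mathcal C}\eta_c.
$$

With $\Gamma_{ac}=-\mathrm{Cov}(\eta_a,\eta_c)$, this gives

$$
F(u,u')=\Gamma(\mathcal A,\mathcal C):=\sum_{a\in\mathcal A,\,c\in\mathcal C}\Gamma_{ac}. \tag{A.1}
$$

The covariance inequalities below hold for every $s$ and $L$. They pass to $s\to0$ by the Trotter formula, and then to $L\to\infty$.

**Proof of Lemma 3(a).** Fact 2 gives $\Gamma_{ac}\ge0$. Positivity and monotonicity follow from (A.1).

A rotation about $y$ acts on $z_i$ as a real Möbius map of determinant one, so it preserves stability. One such rotation takes $S_i^-$ to $O_i=-S_i^z-iS_i^y$. Insert $1+xO_i$ at time $u'$. The generating polynomial is real and stable in $(\zeta,x)$. Fact 2 at $\zeta=1$, $x=0$ gives $\langle\eta_a;O_i(u')\rangle\le0$. Summing over $a\in\mathcal A$ and over $i$,

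$$
\langle S^z(u);-iS^y(u')\rangle\ge F(u,u').
$$

In continuous time $[H,S^z]=ihS^y$, so this reads $-\partial_{u'}F\ge h(u')F$. Integrate, starting from $F(u,u)\le N^2/4$.

**Proof of Lemma 3(b).** First change the field only before $u$. This reweights the distribution by $\prod_{a\in\mathcal A}\zeta_a^{\eta_a}$, with $\zeta_a=e^{\rho\vartheta_a}$ and $|\vartheta_a|\le1$.

Fix $c\in\mathcal C$ and set all variables outside $\mathcal A\cup\{c\}$ to one. Write the generating polynomial as $f_0+\zeta_cf_1$, and put $\Phi=-f_1/(f_0+f_1)$. By stability, $\mathrm{Im}\,\Phi\ge0$ when all $\zeta_a$ lie in the upper half-plane. For positive $\zeta$, $-\Phi$ is the reweighted probability that $\eta_c=1$.

For positive $\zeta$, the real rational function $z\mapsto\Phi(z\zeta)$ has nonnegative imaginary part in the upper half-plane and no positive pole. Hence

$$
\Phi(z\zeta)=\text{const}+r_0z-\sum_k\frac{r_k}{z+t_k},\qquad r_0,r_k,t_k\ge0.
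$$

Its derivative at $z=1$ is $\Gamma_\zeta(\mathcal A,c)=r_0+\sum_kr_k/(1+t_k)^2$. Its imaginary part at $z=i$ is $r_0+\sum_kr_k/(1+t_k^2)$. Therefore

$$
\Gamma_\zeta(\mathcal A,c)\le\mathrm{Im}\,\Phi(i\zeta)\le2\,\Gamma_\zeta(\mathcal A,c).
$$

The function $z\mapsto\mathrm{Im}\,\Phi\big((iz^{\vartheta_a})_a\big)$ is nonnegative and harmonic for $\mathrm{Re}\,z>0$. By Harnack's inequality, its value at $e^\rho$ is at most $e^\rho$ times its value at 1. So $\Gamma(\mathcal A,c)$ grows by a factor of at most $2e^\rho$. Sum over $c$, then repeat the argument for the field after $u'$.

**Proof of Lemma 3(c).** For distinct slots $a,b,c$, let $\kappa_{abc}$ be the third cumulant. Consider

$$
\mathbb E\prod_{m\in\{a,b,c\}}\big[1+z_m(\eta_m-\mathbb E\eta_m)\big]=1-\Gamma_{ab}z_az_b-\Gamma_{bc}z_bz_c-\Gamma_{ac}z_az_c+\kappa_{abc}z_az_bz_c.
$$

This polynomial is stable, since it comes from the generating polynomial by real Möbius maps of determinant one. Fact 2 at $z_a=z_b=0$ gives

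$$
\Gamma_{ac}\Gamma_{bc}z_c^2-\kappa_{abc}z_c+\Gamma_{ab}\ge0\qquad\text{for all real }z_c.
$$

Thus $\kappa_{abc}^2\le4\Gamma_{ab}\Gamma_{bc}\Gamma_{ac}$, the known discriminant condition for stable polynomials in three variables.

Let $\mathcal B$ be the slots in $[u_1,u_2]$. The perturbation reweights the distribution by $\exp(\sigma\sum_{b\in\mathcal B}\pm\vartheta_b\eta_b)$. By the Cauchy–Schwarz inequality,

$$
|\partial_\sigma F|\le\sum_{a\in\mathcal A,\,b\in\mathcal B,\,c\in\mathcal C}|\kappa_{abc}|\le2\sqrt{\Gamma(\mathcal A,\mathcal C)\,\Gamma(\mathcal A,\mathcal B)\,\Gamma(\mathcal B,\mathcal C)}.
$$

By (A.1), these are the three factors in the lemma.

**Proof of Lemma 3(d).** We use Newman's argument [20]. Put $U=\sum_{\mathcal A}\eta_a$ and $U'=\sum_{\mathcal C}\eta_c$. Changing one variable changes $f$ or $f'$ by at most one, so $U\pm f$ and $U'\pm f'$ are increasing. Fact 3 gives

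$$
\mathrm{Cov}(U+f,U'+f')+\mathrm{Cov}(U-f,U'-f')\le0.
$$

This says $\mathrm{Cov}(f,f')\le F(u,u')$. Replacing $f$ by $-f$ completes the proof.

**Complex fields.** We also need the following bound. If $\mathrm{Re}\,h>0$ and $v=V(u',u)|+\rangle$, then

$$
0<\|v\|\le2^{N/2}|\langle+|v\rangle|. \tag{A.2}
$$

Including the boundary layers, every history has equally many raising and lowering flips. Multiplying raising weights by $-i$ and lowering weights by $i$ therefore leaves the amplitude unchanged. It follows that the discretized polynomial $v(z)$ has no zero with all $\mathrm{Re}\,z_i>0$.

Write $v=v_0+z_1v_1$. By Hurwitz's theorem, each of $v_0,v_1$ has the same property or vanishes identically. At the point $(1,\dots,1)$, the absence of a root with $\mathrm{Re}\,z_1>0$ gives $\mathrm{Re}(v_0\bar v_1)\ge0$. Hence $|v|^2\ge|v_0|^2+|v_1|^2$ at that point.

Induction gives $|v(1,\dots,1)|\ge\|v\|$, and $v(1,\dots,1)=2^{N/2}\langle+|v\rangle$. This inequality survives the Trotter limit, and $v\ne0$ because $V$ is invertible.

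## Appendix B. Averaging over the detuning

Put $m(\delta)=\frac1{4\beta}\int_{-2\beta}^{2\beta}\langle S^z(u)\rangle_h\,du$. The integrand in Lemma 5 is $m'(\delta)$, so it suffices to bound $m$ at the ends of the window. With $\psi=\psi(\Omega,\delta)$, define

$$
Y(x)=\ln\Big\langle\psi\Big|\,\mathcal T\exp\Big[-\int_{-2\beta}^{2\beta}H(h(u),\delta+x)\,du\Big]\Big|\psi\Big\rangle.
$$

The histories have positive weights, so $Y$ is convex. Also $Y'(0)=4\beta m(\delta)$.

Since $h\le e\Omega$, the operator norm of the propagator gives

$$
Y(x)\le4\beta\,[-E(0,\delta+x)+eN\Omega/2].
$$

Relative to the constant field, each flip is reweighted by at least $1/e$. The mean number of flips in the constant field is at most $4\beta\cdot N\Omega/2$. Also $E(\Omega,\delta)\le E(0,\delta)$, as one sees by using a zero-field ground state of definite $S^z$ as a trial state. Jensen's inequality now gives

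$$
Y(0)\ge4\beta\,[-E(0,\delta)-N\Omega/2].
$$

Convexity and the variational principle yield

$$
x\,m(\delta)\le E(0,\delta)-E(0,\delta+x)+2N\Omega\le x\,M(\delta+x)+2N\Omega.
$$

Taking $\delta=\delta_0\pm W/2$ and $x=\pm W/2$ proves Lemma 5.

## Appendix C. Error of the ramp

This appendix proves Lemma 6. Throughout, $h=h_{t,\lambda}$. Define

$$
k(u)=[1-\theta'(u)]\,\Omega'\big(t+\lambda\theta(u)\big),
$$

$$
G(t,\lambda)=\int_{u<-\beta}\int_{u'>\beta}k(u)k(u')\,\langle S^x(u);S^x(u')\rangle_h\,du'\,du.
$$

The function $k$ vanishes for $|u|<\beta$. The ramp obeys $|\Omega'/\Omega|\le1/\tau$ in the strip $|\mathrm{Im}\,t|\le\tau/2$, so $|\tau k|\le2|h|$. For real $t$ and $\lambda$, Lemma 3(d) with weights $\tau k/(2h)$ gives

$$
\tau^2|G(t,\lambda)|\le4F_h(-\beta,\beta). \tag{C.1}
$$

**The trial state.** Take $t$ real and $\lambda=-i$. Put $\psi=\psi(\Omega(t),\delta)$ and $\Psi(t)=V(0,-2\beta)\psi$. Define

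$$
\Psi_u=\begin{cases}V(0,u)\,S^x\,V(u,-2\beta)\psi,&-2\beta<u<0,\\ V(0,-2\beta)\,e^{(u+2\beta)(H-E)}\big(S^x-\langle\psi|S^x|\psi\rangle\big)\psi,&u<-2\beta,\end{cases}
$$

where $H$ and $E$ are evaluated at $\Omega(t)$. Duhamel's formula and first-order perturbation theory give

$$
\partial_t\Psi=\int_{-\infty}^0\partial_th\,\Psi_u\,du.
$$

Integrating the $u$-derivative of $V(0,u)H(h(u),\delta)V(u,-2\beta)\psi$ gives

$$
H\Psi=E\Psi-\int_{-2\beta}^0\partial_uh\,\Psi_u\,du.
$$

Since $i\partial_th+\partial_uh=ik$, we obtain

$$
(i\partial_t-H+E)\Psi=i\int_{-\infty}^{-\beta}k(u)\Psi_u\,du=:r.
$$

Reflection $u\to-u$ complex-conjugates both $h$ and $k$. The bra vectors thus supply the positive-time half of the correlation function, and

$$
\frac{\|r\|^2}{\|\Psi\|^2}-\frac{|\langle\Psi|r\rangle|^2}{\|\Psi\|^4}=G(t,-i).
$$

The left side is the squared angular speed of $\Psi$ in the frame that follows the exact evolution. The angle between $\Psi(t)$ and the true state therefore changes at a rate of at most $\sqrt{G(t,-i)}$.

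**A bound for complex parameters.** Let $t_0$ be the central time of a rectangle, and write $t=t_0+\beta\xi$. For complex $|\xi|,|\lambda|<4$ we have $|\ln(h/\Omega(t_0))|\le1/2$.

Add $x_-\tau k$ to the field for $u<0$, and $x_+\tau k$ for $u>0$, where $|x_\pm|<1/4$. The resulting field has positive real part and modulus less than $3\Omega_0$.

At finite $L$ the amplitude is $Z=v_+^{\mathsf T}V(2\beta,-2\beta)v_-$. Here $v_\pm$ is $|+\rangle$ propagated through the corresponding outer interval. By (A.2), the function

$$
\tilde Z=\frac{e^{4\beta E(\Omega(t_0),\delta)}\,Z}{\langle+|v_+\rangle\langle+|v_-\rangle}
$$

is holomorphic and has no zero in this polydisc. It satisfies $|\tilde Z|\le2^Ne^{8\beta N\Omega_0}$. Its value at the centre tends to $|\langle+|\psi\rangle|^{-2}\ge1$ as $L\to\infty$.

For large $L$, the Borel–Carathéodory inequality gives $|\ln\tilde Z|\le CN(1+\beta\Omega_0)$ on the polydisc scaled by $3/4$. Each factor in the denominator depends on only one of $x_\pm$. So $\partial_{x_+}\partial_{x_-}\ln\tilde Z$ at $x_\pm=0$ is the finite-$L$ version of $\tau^2G$. Cauchy's estimate gives

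$$
\tau^2|G|\le B:=CN(1+\beta\Omega_0)\qquad\text{for }|\xi|,|\lambda|<2, \tag{C.2}
$$

uniformly for large $L$. We take $B\ge4$.

The finite-$L$ functions converge for real $(\xi,\lambda)$, and also for real $\xi$ at $\lambda=-i$. By Vitali's theorem they converge to a holomorphic function that obeys (C.2) and agrees with $G$ at those points.

**Propagation of smallness.** We use the following form of the two-constants theorem. Suppose $f$ is holomorphic with $|f|\le1$ on $|z|<2$. Suppose also that $|f|\le e^{-a}$ on a closed set $\mathcal E\subset[-1,1]$ of measure at least one. Then $|f|\le e^{-\nu a}$ on $|z|\le1$, for an absolute $\nu>0$.

To see this, integrate the Green function of the disc over $\mathcal E$. The resulting function $\mathcal U$ is harmonic off $\mathcal E$ and vanishes on the boundary. It is at most $C$ everywhere and at least $c$ on $|z|\le1$. The maximum principle applied to $\ln|f|+a\,\mathcal U/C$ proves the claim with $\nu=c/C$.

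By (C.1) and the hypothesis of Lemma 6, $|\tau^2G/B|\le e^{-n}$ on three quarters of the square $(\xi,\lambda)\in[-1,1]^2$. Hence, for a set of $\xi$ of measure at least one, this bound holds on a set of $\lambda$ of measure at least one. Apply the claim first in $\lambda$ and then in $\xi$. For every $t$ in the ramp this gives

$$
\tau^2G(t,-i)\le Be^{-\nu^2n}.
$$

The angle accumulated over the time $T=2n\tau$ is at most $2n\sqrt B\,e^{-\nu^2n/2}$.

**End points.** At $t=\pm n\tau$ we have $|h-\Omega(t)|\le C\Omega_0e^{-n}$. By Duhamel's formula, $\Psi(t)$ is within angle $C\beta N\Omega_0e^{-n}$ of $\psi(\Omega(t),\delta)$.

At these times $\Omega(t)$ is within $\Omega_0e^{-n}$ of $0$ or of $\Omega_0$. The gap hypothesis gives $\|\partial_\Omega\psi\|\le N\beta/2$. The two ends thus contribute at most $C\beta N\Omega_0e^{-n}$ to the error. Adding the contributions proves Lemma 6.

## Appendix D. Resonant drive

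**Proof of Theorem 2(a).** We use the Ginibre-type inequality of [21], whose proof allows time-dependent fields. Rotate about $x$ so that $S^y$ is diagonal. On two copies of a site, put

$$
\mathsf X_\pm=S^x\otimes1\pm1\otimes S^x,\qquad \mathsf Y_\pm=S^y\otimes1\pm1\otimes S^y.
$$

Use the basis $(|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle)/\sqrt2$, $(|{\downarrow\uparrow}\rangle\pm|{\uparrow\downarrow}\rangle)/\sqrt2$. In it, the matrices $\mathsf X_+$, $\mathsf X_-$, $\mathsf Y_+$ and $-\mathsf Y_-$ have nonnegative entries, as does the doubled boundary state.

Each bond of the doubled $-H$ equals $\frac12J_{ij}\sum_\pm(\mathsf X_{i\pm}\mathsf X_{j\pm}+\mathsf Y_{i\pm}\mathsf Y_{j\pm})$, and the drive is $h\sum_i\mathsf X_{i+}$. The doubled propagator therefore has nonnegative entries. For space-time points $a,b,c$,

$$
\langle S^y_aS^y_b;S^x_c\rangle_h=\tfrac14\big\langle(\mathsf Y_{a+}\mathsf Y_{b-}+\mathsf Y_{a-}\mathsf Y_{b+})\,\mathsf X_{c-}\big\rangle_{\rm doubled}\le0.
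$$

Thus $\langle S^y(v)S^y(v')\rangle_h$ does not increase when $h$ increases. If $h\ge\Omega\ge0$ and $g(\Omega,0)>0$, it is at most $\frac{N^2}4e^{-g(\Omega,0)|v-v'|}$. This includes $\Omega=0$, because a unique ground state has nonnegative amplitudes and so overlaps $|+\rangle$.

By symmetry $\langle S^y(v)\rangle_h=0$. The identity $[H,S^z]=ihS^y$ then gives

$$
F_h(u,u')=\int_{v<u}\int_{v'>u'}h(v)h(v')\,\langle S^y(v)S^y(v')\rangle_h\,dv'\,dv.
$$

For a constant field, Theorem 4 says that $F$ decays at exactly the rate $g$. Hence the gap is nondecreasing in the field.

For the real fields $h_{t,\lambda}\le\Omega_0$, comparison with zero field gives

$$
F_{h_{t,\lambda}}(-\beta,\beta)\le\left(\frac{N\Omega_0}{2g_0}\right)^2e^{-2\beta g_0}.
$$

Take $n=\lceil K\Lambda\rceil$ and $\beta=n/g_0$. For large $K$, Lemma 6 gives an error of at most $\varepsilon$, with $T=32n^2/g_0$.

**Proof of Theorem 2(b).** We follow the Gaussian domination argument of Dyson, Lieb and Simon [22]. Rotate one sublattice by $\pi$ about $x$. Up to a constant, each bond of $-H$ becomes

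$$
JS_i^xS_j^x+J(iS_i^y)(iS_j^y)-\tfrac12|\Delta|J\,(S_i^z-S_j^z)^2.
$$

The matrices $S^x$, $iS^y$ and $S^z$ are real, and so is the boundary state. For signs $\omega_i=\pm1$ and real $\varphi$, replace $S_i^z$ by $S_i^z-\omega_i\varphi$ in the last term during $[-2\beta,2\beta]$. Call the resulting positive amplitude $Z(\omega)$.

Cut the lattice into two mirror halves through bonds. In each Trotter step, expand the first two terms of every cut bond in a power series, and write the third as a Gaussian Fourier integral. Then $Z(\omega)$ is an integral, with a positive measure, of a left-half amplitude times the complex conjugate of a right-half amplitude. This remains true for any spatially uniform $h(u)$. The Cauchy–Schwarz inequality gives

$$
Z(\omega)^2\le Z(\omega')Z(\omega''),
$$

where $\omega'$ and $\omega''$ are obtained by reflecting each half.

Among the maximizers of $Z$, choose one with the fewest bonds joining unequal signs. If it had such a bond, reflection through that bond would give a maximizer with fewer. So the maximum occurs at constant $\omega$, where $Z$ is unperturbed.

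Now take $\omega$ staggered and undo the rotation. With $x=4d|\Delta|J\varphi$, the perturbation adds $xS^z-Xx^2/2$ to $-H$. Hence

$$
\Big\langle\exp\Big(x\int_{-2\beta}^{2\beta}S^z(u)\,du\Big)\Big\rangle_h\le e^{2\beta Xx^2}.
$$

At second order in $x$, this gives

$$
\int_{-2\beta}^{2\beta}\int_{-2\beta}^{2\beta}F_h(u,u')\,du\,du'\le4\beta X. \tag{D.1}
$$

For a constant field, letting $\beta\to\infty$ gives $\chi\le X$. This excludes (6), whose right side equals $X\ell$, and so proves (3).

Finally, choose the parameters (7). By (8) and (D.1), every test interval has $F\le4/n^2\le c_0$. Lemma 7 then holds at every $(t,\lambda)$, and Lemma 6 gives an error of at most $\varepsilon$ with $T\le CX\Lambda^5$. ∎
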